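\documentclass[nofootinbib]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\begin{document}
\title{Self-similar solutions of the focusing wave equation\\ by shooting from the center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\vskip 0.3cm \noindent We give a short proof of the theorem of
Bizo\'n, Maison and Wasserman that the equation
$\Phi_{tt}-\Delta\Phi=\Phi^p$ in three space dimensions has an
analytic radial self-similar profile in every nodal class. The proof
treats regularity at the light cone as a Neumann condition and covers
all real $p>5$.
\end{abstract}

\maketitle

\subsection*{1. Introduction}
Self-similar solutions are the most concrete examples of blowup for
nonlinear wave equations. We consider them for the focusing equation
\begin{equation}\label{deq}
\Phi_{tt}-\Delta\Phi=\Phi^p,\qquad x\in\mathbb{R}^3,\qquad p>5.
\end{equation}
Our solutions will be positive, so $p$ need not be an integer. The
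ansatz
\begin{equation}
\Phi=(T-t)^{-\alpha}u(\rho),\qquad \rho=\frac{|x|}{T-t},\qquad
\alpha=\frac{2}{p-1}\in\Bigl(0,\frac12\Bigr),
\end{equation}
reduces (\ref{deq}) to
\begin{equation}\label{sseq}
(1-\rho^2)u''+\left(\frac{2}{\rho}-(2+2\alpha)\rho\right)u'
-\alpha(\alpha+1)u+u^p=0\,.
\end{equation}
One looks for solutions which are analytic on $0\leq\rho\leq1$, that
is, from the center up to the past light cone of the blowup point.
Both endpoints are singular points of (\ref{sseq}). There are two
explicit positive solutions,
\begin{equation}\label{explicit}
u_0=b_0,\quad b_0^{p-1}=\alpha(1+\alpha),\qquad\mbox{and}\qquad
u_\infty=b_\infty\rho^{-\alpha},\quad b_\infty^{p-1}=\alpha(1-\alpha),
\end{equation}
the second of which is unbounded at the center.

Further regular profiles were computed in \cite{bct}. Bizo\'n, Maison
and Wasserman \cite{bmw} showed that for odd $p\geq7$ and each
$n\geq0$ there is one which crosses $u_\infty$ exactly $n+1$ times.
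They shoot one family of solutions from $\rho=0$ and another from
$\rho=1$, and match the two at an interior point. This is done first
by an informal asymptotic argument, and then by explicit estimates and
the Jordan curve theorem, with the case of even $n$ left to the
reader. Dai and Duyckaerts \cite{dd} gave the matching argument in
full and extended it to real exponents and higher dimensions. Kim
\cite{kim} constructed the profiles with large $n$ by gluing inner and
outer solutions.

The proof given here needs no second family and no matching. It rests
on the observation that, in the self-adjoint equation for
$v=u/u_\infty$, the light cone is a \emph{regular} endpoint in the
sense of Sturm--Liouville theory, and analyticity there is the Neumann
condition that the flux of $v$ vanishes. Hence the Pr\"ufer angle
\cite{pr} formed from $1-v$ and this flux has a limit $\Theta(c)$ at
$\rho=1$, which depends continuously on $c=u(0)$. The single equation
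$\Theta(c)=(n+1)\pi$ gives both analyticity and the number of
crossings, and the intermediate value theorem solves it for every $n$.
It is essential to use the flux: the angle in \cite{bmw} is formed
with $\rho v'$, which is in general unbounded at $\rho=1$.

The closest precedent for this scheme is the treatment of $p=3$ by
Bizo\'n, Breitenlohner, Maison and Wasserman \cite{bbmw}, who also
shoot from the center and apply the intermediate value theorem to the
limit of a monotone phase. Their phase comes from the conformal
invariance of the cubic equation and records oscillations about zero,
which do not occur for $p>5$. Shooting in polar coordinates about a
constant solution is a known method for elliptic Neumann problems
\cite{bcn}. From \cite{bmw} we take the variable $v$, its Lyapunov
function and the rescaling for large $c$. The informal argument of
that paper also follows the coefficient of the singular mode at
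$\rho=1$, which is our flux up to a factor, in order to descend from
large to small $n$ after the matching is done. The three lemmas below
are versions of known facts, and we prove them in full, using only
textbook theory of ordinary differential equations \cite{H}.

In section~2 we treat both endpoints with one local lemma. In
section~3 we state and prove the theorem. In section~4 we list the
changes needed in higher dimensions.

\subsection*{2. Local existence}
\noindent The self-adjoint form of equation (\ref{sseq}) is
\begin{equation}\label{sadjoint}
\bigl(\rho^2(1-\rho^2)^{\alpha}u'\bigr)'
=\rho^2(1-\rho^2)^{\alpha-1}\bigl(\alpha(\alpha+1)u-u^p\bigr).
\end{equation}
At either endpoint it is covered by the following lemma (compare
Proposition~1 of \cite{bfm}).
\vskip 0.2cm\noindent
\textbf{Lemma~1.} Let $a>0$, and let $A(s)$ and $G(s,y)$ be real
analytic near $s=0$, $y=y_0$, with $A(0)\neq0$. Then the problem
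\begin{equation}\label{local}
\bigl(s^aA(s)y'\bigr)'=s^{a-1}G(s,y),\qquad
y\to y_0\quad\mbox{and}\quad s^ay'\to0\quad\mbox{as}\quad s\to0^+,
\end{equation}
has a unique solution for small $s>0$, and this solution is analytic
at $s=0$. If $A$ and $G$ depend analytically on a parameter, then the
solution is jointly analytic in $s$ and the parameter.
\vskip 0.1cm\noindent
\emph{Proof:} Two integrations show that (\ref{local}) is equivalent
to the equation $y=\mathcal{T}y$ for a continuous function $y$, where
\begin{equation}
(\mathcal{T}y)(s)=y_0+\int_0^s\frac{d\sigma}{A(\sigma)}
\int_0^1t^{a-1}G\bigl(t\sigma,y(t\sigma)\bigr)\,dt\,.
\end{equation}
Fix $\eta>0$ such that $1/A$, $G$ and $\partial_yG$ are holomorphic
and bounded for $|s|,|y-y_0|<2\eta$. For $\delta\leq\eta$ let
$\|\cdot\|$ be the supremum norm, either on continuous functions on
$[0,\delta)$ or on holomorphic functions on the disc $|s|<\delta$. In
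both cases we have on the ball $\|y-y_0\|\leq\eta$
\begin{equation}
\|\mathcal{T}y-y_0\|\leq C\delta,\qquad
\|\mathcal{T}y-\mathcal{T}\tilde y\|\leq C\delta\,\|y-\tilde y\|,
\end{equation}
with $C$ independent of $\delta$. So $\mathcal{T}$ is a contraction of
the ball for all small $\delta$. The first case gives uniqueness. The
second gives an analytic solution, which is real for real $s$ because
it is the limit of the iterates $\mathcal{T}^jy_0$. If a parameter is
present, the iterates are jointly holomorphic and converge uniformly
for the parameter in a small complex disc. \hfill$\square$
\vskip 0.2cm
At the light cone we apply the lemma to (\ref{sadjoint}) with
$s=1-\rho$, $a=\alpha$ and $y_0=b>0$.
\vskip 0.2cm\noindent
\textbf{Corollary.} A positive solution of (\ref{sseq}) on $0<\rho<1$
such that
\begin{equation}\label{neumann}
u\to b>0\quad\mbox{and}\quad(1-\rho)^\alpha u'\to0
\quad\mbox{as}\quad\rho\to1
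\end{equation}
is analytic at $\rho=1$ and is determined by $b$. In particular, if
$b=b_\infty$ then $u\equiv u_\infty$.
\vskip 0.2cm
At the center we prescribe $u(0)=c>0$ and put
\begin{equation}\label{scale}
u(\rho,c)=c\,U(\xi,\varepsilon),\qquad \xi=c^{1/\alpha}\rho,\qquad
\varepsilon=c^{1-p},
\end{equation}
so that $\rho^2=\varepsilon\xi^2$. Equation (\ref{sadjoint}) becomes
\begin{equation}\label{Ueq}
\bigl(\xi^2(1-\varepsilon\xi^2)^{\alpha}U'\bigr)'
=\xi^2(1-\varepsilon\xi^2)^{\alpha-1}
\bigl(\varepsilon\alpha(\alpha+1)U-U^p\bigr),\qquad U(0)=1.
\end{equation}
This makes sense also for $\varepsilon=0$, which corresponds to
$c=\infty$. Lemma~1 with $a=2$ gives a solution $U(\xi,\varepsilon)$
which is analytic near each point $(0,\varepsilon)$ with
$\varepsilon\geq0$. By uniqueness it is even in $\xi$.

Inserting Taylor series into (\ref{sseq}), we find that the solutions
$u(\rho,c)$ and the solutions in the Corollary satisfy, respectively,
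\begin{align}
u&=c+\frac16\bigl(\alpha(\alpha+1)c-c^p\bigr)\rho^2+O(\rho^4),
\label{local0}\\
u&=b+\frac{1}{2\alpha}\bigl(b^p-\alpha(\alpha+1)b\bigr)(\rho-1)
+O\bigl((\rho-1)^2\bigr).\label{local1}
\end{align}
These are the boundary conditions imposed in \cite{bmw}.

\subsection*{3. Global behavior and proof of existence}
\noindent For odd $p\geq7$ the following is Theorem~1 of \cite{bmw}.
For general $p$ it is due to \cite{dd}.
\vskip 0.2cm\noindent
\textbf{Theorem~1.} Let $p>5$ and let $n\geq0$ be an integer. There is
a positive solution $u_n$ of (\ref{sseq}), analytic on
$0\leq\rho\leq1$ and obeying (\ref{local0}) and (\ref{local1}), such
that $w_n=u_n/u_\infty-1$ has exactly $n+1$ zeros in $[0,1]$. All of
them lie in $(0,1)$.
\vskip 0.2cm
We first show that the solutions starting at the center reach the
light cone, and that they cross $u_\infty$ many times when $c$ is
large. Let
\begin{equation}\label{vdef}
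V(\xi,\varepsilon)=\frac{\xi^\alpha U(\xi,\varepsilon)}{b_\infty},
\qquad
v(\rho,c)=\frac{u(\rho,c)}{u_\infty(\rho)}
=V(c^{1/\alpha}\rho,\,c^{1-p}).
\end{equation}
In terms of $V$ equation (\ref{Ueq}) reads
\begin{equation}\label{Veq}
\xi^2(1-\varepsilon\xi^2)V''
+\bigl((1+\gamma)\xi-2\varepsilon\xi^3\bigr)V'+F'(V)=0,
\end{equation}
where
\begin{equation}
\gamma=1-2\alpha\in(0,1),\qquad
F(V)=b_\infty^{p-1}\left(\frac{V^{p+1}}{p+1}-\frac{V^2}{2}\right).
\end{equation}
On $V\geq0$ the potential $F$ has its minimum at $V=1$ and is negative
exactly for $0<V<M$, where $M^{p-1}=(p+1)/2$. We write
\begin{equation}
F'(V)=q(V)(V-1).
\end{equation}
The function $q$ is continuous on $[0,M]$ and positive on $(0,M]$, and
$q(1)=(p-1)b_\infty^{p-1}=1+\gamma$.
\vskip 0.2cm\noindent
\textbf{Lemma~2.} For every $\varepsilon\geq0$ the solution $V$ exists
for all $\xi>0$ with $\varepsilon\xi^2<1$ and satisfies $0<V<M$. For
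$\xi\geq\xi_0>0$ it stays in a compact subset of $(0,M)$.
\vskip 0.1cm\noindent
\emph{Proof:} We argue as in \cite{dd}. As long as $V$ exists and is
positive, equation (\ref{Veq}) gives
\begin{equation}\label{H}
H'=-\gamma\,\xi V'^2\qquad\mbox{for}\qquad
H=\frac12\xi^2(1-\varepsilon\xi^2)V'^2+F(V).
\end{equation}
By (\ref{vdef}), $H\to0$ as $\xi\to0$, and $V'>0$ for small $\xi$.
Hence $F(V)\leq H\leq H(\xi_0)<0$ for $\xi\geq\xi_0$, which confines
$V$ to a compact subset of $(0,M)$. Also
$\xi^2(1-\varepsilon\xi^2)V'^2<-2F(1)$. These bounds allow us to
continue the solution as long as $\varepsilon\xi^2<1$.
\hfill$\square$
\vskip 0.2cm
It follows that $U$ and $U'$ are analytic in $\xi$ and jointly
continuous in $(\xi,\varepsilon)$ on the set $\xi\geq0$,
$\varepsilon\geq0$, $\varepsilon\xi^2<1$. Indeed, near $\xi=0$ this is
Lemma~1, and elsewhere (\ref{Ueq}) is a regular analytic equation
because $U>0$.
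\vskip 0.2cm\noindent
\textbf{Lemma~3.} The number of zeros of $v(\rho,c)-1$ in $0<\rho<1$
tends to infinity as $c\to\infty$.
\vskip 0.1cm\noindent
\emph{Proof:} We begin with $\varepsilon=0$, the classical
Lane--Emden case \cite{jl}. In the variable $\tau=\ln\xi$ equation
(\ref{Veq}) is then the damped oscillator
\begin{equation}
\ddot V+\gamma\dot V+F'(V)=0,\qquad H=\frac12\dot V^2+F(V),\qquad
\dot H=-\gamma\dot V^2.
\end{equation}
By Lemma~2 and $H<0$, the orbit $(V,\dot V)$ stays for $\tau\geq0$ in
a compact subset of the half-plane $V>0$. Its $\omega$-limit set is
invariant, and the monotone function $H$ is constant on it. So on this
set $\dot V=0$, and therefore $F'(V)=0$. Thus $V\to1$ as
$\tau\to\infty$.

The function $y=e^{\gamma\tau/2}(V-1)$ is a nontrivial solution of
\begin{equation}
\ddot y+\Bigl(q(V)-\frac{\gamma^2}{4}\Bigr)y=0,
\end{equation}
and the coefficient of $y$ tends to $1+\gamma-\gamma^2/4>1$. By Sturm
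comparison with $\sin\tau$, $y$ changes sign infinitely often. Given
$m$, we can therefore choose $0<\xi_0<\dots<\xi_m$ at which
$V(\xi,0)-1$ has alternating signs. By continuity
$V(\xi_j,\varepsilon)-1$ has the same signs for all small
$\varepsilon$. By (\ref{vdef}), $v(\rho,c)-1$ then has at least $m$
zeros in $(0,1)$ for all large $c$. \hfill$\square$
\vskip 0.2cm\noindent
\emph{Proof of Theorem~1:} Returning to the variable $\rho$, we write
(\ref{Veq}) as
\begin{equation}\label{SL}
(Pv')'=Q\,q(v)(1-v),\qquad
P=\rho^{1+\gamma}(1-\rho^2)^{\alpha},\qquad
Q=\rho^{\gamma-1}(1-\rho^2)^{\alpha-1},
\end{equation}
and introduce polar coordinates
\begin{equation}\label{polar}
1-v=R\cos\theta,\qquad Pv'=R\sin\theta .
\end{equation}
Since $b_\infty v=\rho^\alpha u$ and
$b_\infty Pv'=\rho^{\gamma+\alpha}(1-\rho^2)^\alpha(\alpha u+\rho u')$,
the point $(1-v,Pv')$ depends continuously on
$(\rho,c)\in[0,1)\times(0,\infty)$ and equals $(1,0)$ at $\rho=0$. It
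is never $(0,0)$, for otherwise $v\equiv1$ by uniqueness. Hence
(\ref{polar}) defines a continuous function $\theta(\rho,c)$ with
$\theta(0,c)=0$. From (\ref{SL}) we get
\begin{equation}\label{theta}
\theta'=\frac{1}{P}\sin^2\theta+Q\,q(v)\cos^2\theta>0
\qquad\mbox{for}\quad0<\rho<1.
\end{equation}
So $\theta$ is strictly increasing, and the zeros of $v-1$ are the
points where it passes through $\pi/2,\,3\pi/2,\dots$

Because $0<\alpha<1$, both $1/P$ and $Q$ are integrable at $\rho=1$.
By Lemma~2, $q(v)$ is bounded independently of $c$. Thus (\ref{theta})
shows that the limit
\begin{equation}
\Theta(c)=\lim_{\rho\to1}\theta(\rho,c)
\end{equation}
is finite and is attained uniformly in $c$. Hence $\Theta$ is
continuous.

For $c=b_0$ we have $u\equiv b_0$ and $v=(b_0/b_\infty)\rho^\alpha$.
The point $(1-v,Pv')$ then lies in the upper half-plane for $0<\rho<1$
and tends to $(1-b_0/b_\infty,0)$ as $\rho\to1$. As $b_0>b_\infty$,
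this gives $\Theta(b_0)=\pi$. On the other hand, $\Theta(c)\to\infty$
as $c\to\infty$ by Lemma~3. By the intermediate value theorem there is
$c_n\geq b_0$ with
\begin{equation}
\Theta(c_n)=(n+1)\pi .
\end{equation}

Let $u_n=u(\cdot,c_n)$. It is positive and analytic on $[0,1)$ and
satisfies (\ref{local0}). Its phase increases from $0$ to $(n+1)\pi$,
so $w_n=v-1$ has exactly $n+1$ zeros in $(0,1)$, while $w_n(0)=-1$.
Since $v$ is bounded,
\begin{equation}
Pv'=(1-v)\tan\theta\to0\qquad\mbox{as}\quad\rho\to1.
\end{equation}
As $1/P$ is integrable at $\rho=1$, $v$ has a limit there, which is
positive by Lemma~2. Therefore $u_n=u_\infty v$ satisfies
(\ref{neumann}). By the Corollary it is analytic at $\rho=1$, and so
it obeys (\ref{local1}). Finally, $w_n(1)\neq0$ by the same Corollary,
because $u_n\not\equiv u_\infty$. \hfill$\square$
\vskip 0.2cm\noindent
\emph{Remark.} Since $\Theta$ is bounded on compact subsets of
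$[b_0,\infty)$, we also have $u_n(0)=c_n\to\infty$ as $n\to\infty$.

\subsection*{4. Extension to higher dimensions}
\noindent In $N\geq4$ space dimensions the term $2/\rho$ in
(\ref{sseq}) becomes $(N-1)/\rho$, and
$b_\infty^{p-1}=\alpha(N-2-\alpha)$. Suppose that
\begin{equation}
1+\frac{4}{N-2}<p<1+\frac{4}{N-3}.
\end{equation}
This says exactly that $\gamma=N-2-2\alpha$ lies in $(0,1)$. With this
$\gamma$, equations (\ref{Veq}) and (\ref{H}) are unchanged. The
prefactors $\rho^2$ in (\ref{sadjoint}) and $\xi^2$ in (\ref{Ueq})
become $\rho^{N-1}$ and $\xi^{N-1}$. In the exponents of $1-\rho^2$,
$1-\rho$ and $1-\varepsilon\xi^2$, the number $\alpha$ is replaced by
$\beta=(1-\gamma)/2\in(0,1/2)$. Thus Lemma~1 applies with $a=N-1$ and
$a=\beta$, and $1/P$ and $Q$ remain integrable at $\rho=1$. The two
other inequalities used in section~3 also persist:
\begin{equation}
q(1)-\frac{\gamma^2}{4}=N-2+\gamma-\frac{\gamma^2}{4}>1,\qquad
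b_0^{p-1}-b_\infty^{p-1}=\alpha(1-\gamma)>0.
\end{equation}
Hence Theorem~1 and the Remark hold with the same proof, with $1/(2N)$
in place of $1/6$ in (\ref{local0}) and $1/(2\beta)$ in place of
$1/(2\alpha)$ in (\ref{local1}). This recovers Theorem~1.1 of
\cite{dd}.

\end{document}
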